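\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amsthm}

\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{thm.two}{Theorem \ref{two}}
\newtheorem*{thm.pgr}{Theorem \ref{pgr}}

\newcommand{\FF}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\AAA}{\mathcal A}
\newcommand{\II}{\mathcal I}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Der}{\mbox{\sc Derangement}}

\begin{document}
\title{Derangements and hardness in groups \\ with few orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the problem of deciding whether a permutation group, given by
generators, contains an element without fixed points. For one orbit it is
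trivial, by a theorem of Jordan, while the known hardness results use an
unbounded number of orbits. We show that it is NP-complete for two orbits,
even for solvable groups of bounded derived length.

For $p$-groups we find, up to a constant factor, the number of orbits at which
the problem becomes hard. It is trivial for at most $p$ orbits, and NP-complete
for $4p$ orbits if $p$ is odd and for $12$ orbits if $p=2$.
\end{abstract}

\section{Introduction}

Let $G\subseteq\Sym(n)$ be a permutation group. An element of $G$ is a
\emph{derangement} if it fixes no point. Let \Der\ denote the problem of
deciding, from a list of generators of $G$, whether $G$ contains a derangement.
Membership in $G$ can be tested in polynomial time \cite{fhl}, so the problem is
in NP.

The two extreme cases are well understood. If $G$ is transitive and $n>1$, then
it has a derangement by the theorem of Jordan \cite{jordan}. Cameron and Cohen
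\cite{cc} showed that the proportion of derangements is then at least $1/n$, and
Arvind \cite{arvind} gave a deterministic polynomial time algorithm that finds
one. If no restriction is placed on the orbits, then \Der\ is NP-complete, see
Buchheim and J\"unger \cite{bj} and Cameron and Wu \cite{cw}. In the reduction
of \cite{cw} the groups are elementary abelian and every constraint has an orbit
of its own.

This leaves the case of a bounded number of orbits, whose complexity has, to our
knowledge, remained open. Abelian groups are of no use here: an abelian group
with $k$ orbits has at most $n^k$ elements, and these can be listed. There is
also the difficulty that groups with few orbits and no derangement are scarce.
Anzanello and Eberhard \cite{ae} recently proved that a group of degree at least
$3$ with two orbits has a derangement whenever the orbit lengths $a,b$ satisfy
$\gcd(a,b-1)=\gcd(a-1,b)=1$. This includes the case $a=b$, conjectured by Ellis
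and Harper. We refer to Harper \cite{harper} for a survey.

Our first result is that the problem is hard as soon as Jordan's theorem stops
applying.

\newcommand{\twothm}{\Der\ is NP-complete for groups with exactly two orbits.
There is a constant $c$ such that this remains true for solvable groups of
derived length at most $c$.}
\begin{maintheorem}\label{two}\twothm\end{maintheorem}

Repeating an orbit gives the same statement for any fixed number $k\ge2$ of
orbits, so the complexity is now known for every $k$.

A group with two orbits has no derangement exactly when it is the union of the
conjugates of two point stabilizers. For proper subgroups such a union is called
a \emph{normal $2$-covering}. Bubboloni, Spiga and Weigel \cite{bsw} classified
these for the finite simple groups. For solvable groups Theorem \ref{two} has
the following consequence.

\begin{maincorollary}\label{cover}
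Given a solvable group $G$ by its actions on the cosets of two proper subgroups
$H$ and $K$, it is coNP-complete to decide whether every element of $G$ is
conjugate into $H$ or into $K$.
\end{maincorollary}

In particular, unless $\mathrm{NP}=\mathrm{coNP}$, normal $2$-coverings of
solvable groups have no characterization that can be verified in time
polynomial in the indices.

Next, we turn to $p$-groups. Here two orbits are not enough. Each proper point
stabilizer lies in a normal subgroup of index $p$, and $p$ such subgroups cannot
cover the group. So a $p$-group with at most $p$ orbits has a derangement if and
only if none of its orbits is a single point. We show that this bound has the
right order.

\newcommand{\pgrthm}{Let $p$ be a fixed prime. \Der\ is NP-complete for
$p$-groups with exactly $4p$ orbits if $p$ is odd, and with exactly $12$ orbits
if $p=2$.}
\begin{maintheorem}\label{pgr}\pgrthm\end{maintheorem}

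In connection with Isbell's conjecture, Cameron proposed that a $p$-group with a
given number of orbits, all of them long enough, always has a derangement.
Crestani and Spiga \cite{cs} found the first counterexamples. The proof of
Theorem \ref{pgr} uses a modified form of such examples, in which derangements
exist but are confined to a normal subgroup of large index.

\bigskip

Both proofs have to place an arbitrary list of constraints on orbits whose
points all look alike. We do this with a translation-invariant space of
functions on a group, together with a \emph{local rule} that the value of the
function must obey at every point. The rule forces one coordinate of the
function to mark a single origin. Other coordinates, which are convolutions,
then display the instance around that origin. The remaining work is group
theoretic. We have to express the rule by the absence of fixed points, and we
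have to give a fixed point to every element that translates the underlying
group.

Section \ref{rules} encodes a coloring problem by local rules. Section
\ref{cosets} shows that an arbitrary local rule can be enforced on a single
orbit, and Section \ref{twoorbits} applies this to prove Theorem \ref{two}.
Section \ref{coverings} constructs the coverings of $p$-groups that we need.
Theorem \ref{pgr} is proved in Section \ref{pgroups}, which ends with some
questions. Groups act on the right.

\section{Colorings and local rules}\label{rules}

An {\bf instance} $\II$ consists of an integer $r$ and a list of triples
$$
(e_{l1},e_{l2},e_{l3})\in\{1,\ldots,r\}^3,\qquad 1\le l\le m.
$$
It is {\bf $p$-colorable} if there is a map $\{1,\ldots,r\}\to\FF_p$ that is
non-constant on each triple. For every fixed prime $p$, deciding this is
NP-complete. For $p=2$ this is the $2$-coloring problem for $3$-uniform
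hypergraphs \cite{lovasz}. For $p\ge3$ it contains the $p$-coloring problem for
graphs \cite{gj}, since an edge $\{i,i'\}$ can be written as $(i,i,i')$. By
adding a triple on three new points, we may and will assume that the entries of
the first triple are distinct.

Let $U$ be a finite abelian group. A {\bf placement} of $\II$ in $U$ is a choice
of $\alpha_1,\ldots,\alpha_r,\beta_1,\ldots,\beta_m\in U$ for which the $rm$
sums $\alpha_i+\beta_l$ are distinct. Equivalently, the $rm$ differences
$\alpha_i-\beta_l$ are distinct. Sets with distinct sums are a familiar way to
put an instance into a Cayley graph, see \cite{cgv}.

Given a placement and functions $X,z:U\to\FF_p$, define
\begin{equation}\label{derived}
\begin{gathered}
f(x)=\sum_{i=1}^r X(x-\alpha_i),\qquad g(x)=\sum_{l=1}^m X(x-\beta_l),\\
z_j(x)=\sum_{l=1}^m z(x-\beta_l+\alpha_{e_{lj}})\qquad(j=1,2,3).
\end{gathered}
\end{equation}
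These five functions depend linearly on $(X,z)$, and translating $X$ and $z$
translates each of them. Consider the following rules at a point $x\in U$.
\begin{itemize}
\item[(a)] If $f(x)=0$, then $z(x)=0$.
\item[(b)] If $g(x)=1$, then $z_1(x),z_2(x),z_3(x)$ are not all equal.
\end{itemize}
Let $\delta_x$ denote the indicator function of the point $x$.

\begin{lemma}[Reading the instance]\label{read}
Let $X=\delta_{x_0}$. There is a function $z$ for which (a) and (b) hold at
every point of $U$ if and only if $\II$ is $p$-colorable.
\end{lemma}

\begin{proof}
The functions $f$ and $g$ are the indicators of the sets $\{x_0+\alpha_i\}$ and
$\{x_0+\beta_l\}$. Rule (a) says that $z$ is supported on the first set. Such
functions correspond to colorings through $i\mapsto z(x_0+\alpha_i)$.

For $l'\ne l$, no point $\beta_l-\beta_{l'}+\alpha_i$ is among the
$\alpha_{i'}$. Hence, if (a) holds, only one term survives in the sum for
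$z_j(x_0+\beta_l)$, and
$$
z_j(x_0+\beta_l)=z(x_0+\alpha_{e_{lj}}).
$$
So (b) says that the coloring is non-constant on each triple.
\end{proof}

\section{Derangements in cosets}\label{cosets}

The aim of this section is to build a transitive group in which we can prescribe
the cosets of a normal subgroup that contain derangements. If the normal
subgroup is itself transitive, then by Jordan's theorem the trivial coset must
be among them. For an elementary abelian $2$-quotient this is the only
restriction.

\begin{proposition}[Prescribed cosets]\label{gadget}
Let $\AAA\subseteq\FF_2^k$ contain $0$. There is a finite solvable group $L$, an
action of $L$ on a finite set $\Phi$, and an epimorphism
$\varphi:L\to\FF_2^k$, with the following properties.
\begin{itemize}
\item[(i)] The kernel of $\varphi$ is transitive on $\Phi$.
\item[(ii)] The coset $\varphi^{-1}(w)$ contains an element without fixed points
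if and only if $w\in\AAA$.
\end{itemize}
\end{proposition}

The proof reads a polynomial function off the power map of a truncated free
algebra. We take this idea from Malestein and Putman \cite{mp}. The case
$\AAA=\{0\}$ is an instance of Scoppola's theorem \cite{scoppola} that
$p$-groups occur as Frobenius--Wielandt complements.

\begin{proof}
Let $N\ge\max(k,2)$ be a power of $2$. Take the free associative algebra over
$\FF_2$ on $\xi_1,\ldots,\xi_k$, modulo all monomials of degree greater than
$N$, and let $J$ be the ideal generated by the $\xi_i$. Then $B=1+J$ is a finite
$2$-group, and taking the linear part gives an epimorphism
$\varphi:B\to\FF_2^k$. The subgroup $Z=1+J^N$ is central and isomorphic to the
additive group of $J^N$. If $\varphi(\gamma)=w$, then
\begin{equation}\label{power}
\gamma^N=1+(\gamma-1)^N
=1+\sum_{i_1,\ldots,i_N}w_{i_1}\cdots w_{i_N}\,\xi_{i_1}\cdots\xi_{i_N}\in Z.
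\end{equation}

Let $h:\FF_2^k\to\FF_2$ be the indicator of the complement of $\AAA$. Since
$h(0)=0$, it is a sum of monomials in the coordinates $w_i$, of degrees between
$1$ and $k$. Repeating a variable in a monomial does not change its values, so
we may take all these monomials to have degree $N$. By \eqref{power}, adding up
the corresponding coefficients gives a homomorphism $\chi:Z\to\{\pm1\}$ with
$$
\chi(\gamma^N)=(-1)^{h(\varphi(\gamma))}\qquad\text{for all }\gamma\in B.
$$
Let $M$ be the $\FF_3B$-module induced from $\chi$. Since $Z$ is central, it
acts on $M$ by the scalars $\chi$.

If $\varphi(\gamma)\notin\AAA$, then $\gamma^N$ acts as $-1$, so $\gamma$ fixes
no nonzero vector of $M$.

Suppose that $\varphi(\gamma)\in\AAA\setminus\{0\}$. Then
$\gamma^{N/2}=1+(\gamma-1)^{N/2}$ has a nonzero component of degree $N/2$, so
$\gamma Z$ has order exactly $N$ in $B/Z$. Let $\epsilon$ be the generator of
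the induced module. The vectors $\epsilon\gamma^i$, $0\le i<N$, are linearly
independent, and $\epsilon\gamma^N=\epsilon$. Their sum is therefore a nonzero
vector fixed by $\gamma$. Over $0\in\AAA$ we have the element $\gamma=1$, which
also fixes a nonzero vector.

Now let $L=M\rtimes B$ act on $\Phi=M$ by affine maps, and extend $\varphi$ to
$L$ so that it vanishes on $M$. The translations give (i). The map
$y\mapsto y\gamma+y_0$ has a fixed point if and only if $y_0\in M(1-\gamma)$. So
some choice of $y_0$ makes it fixed point free if and only if $1-\gamma$ is
singular on $M$. This proves (ii).
\end{proof}

We will apply the proposition to one fixed set $\AAA$. The size of $\Phi$ is
then a constant, though a very large one.

\section{Two orbits}\label{twoorbits}

In this section $p=2$. Fix an instance $\II$, let $d\ge2$ be the least integer
with $2^d>rm$, and put
$$
a=2^d-1,\qquad b=2^d+1,\qquad C=\Z/a\times\Z/b.
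$$
Let $F$ be the field with $4^d$ elements, and choose $\lambda,\mu\in F^\times$
of orders $a$ and $b$. Since $a$ and $b$ are coprime and $ab=|F^\times|$, the
map $\theta(x,y)=\lambda^x\mu^y$ is an isomorphism $C\to F^\times$. We place
$\II$ in $U=\Z/a$ by $\alpha_i=i$ and $\beta_l=rl$. The sums $\alpha_i+\beta_l$
are $rm$ consecutive integers, so they are distinct modulo $a$.

A {\bf configuration} is a choice of five functions with values in $\FF_2$,
namely $X$ and $z$ on $\Z/a$, $Y$ on $\Z/b$, and $u$ and $D$ on $C$. Its
{\bf view} is the function $v:C\to\FF_2^{12}$ whose value at $(x,y)$ is the list
\begin{gather*}
X(x),\quad Y(y),\quad Y(y+2),\quad u(x,y),\quad D(x,y),\quad D(x+1,y+1),\\
z(x),\quad f(x),\quad g(x),\quad z_1(x),\quad z_2(x),\quad z_3(x),
\end{gather*}
with the notation of \eqref{derived}. The views form a linear space $V$ that is
invariant under translation by $C$. Define the linear map $\tau:V\to F$ by
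$$
\tau(v)=\sum_{c\in C}u(c)\theta(c).
$$
It is onto, and for every $c\in C$ we have
\begin{equation}\label{equiv}
\tau\bigl(v(\,\cdot+c)\bigr)=\theta(c)^{-1}\tau(v).
\end{equation}

To the rules (a) and (b) we add the following three at each point $(x,y)$.
\begin{itemize}
\item[(c)] $u(x,y)=X(x)Y(y)$.
\item[(d)] If $u(x,y)=1$, or if $D(x,y)=1$ and $X(x)=0$, then $D(x+1,y+1)=1$.
\item[(e)] If $D(x,y)=1$ and $X(x)=1$, then $Y(y+2)=1$.
\end{itemize}
Thus $D$ is a diagonal signal that measures the distance from one marked column
to the next, a standard device in the theory of tilings \cite{robinson}.

Each of the five rules is a condition on $v(x,y)$ alone. Let
$\AAA\subseteq\FF_2^{12}$ be the set of vectors that satisfy all of them. This
set contains $0$, and it does not depend on $\II$.

\begin{lemma}\label{marker}
There is a view $v\in V$ with $\tau(v)\ne0$ and $v(C)\subseteq\AAA$ if and only
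if $\II$ is $2$-colorable.
\end{lemma}

\begin{proof}
Let $\II$ be $2$-colorable. Take $X=\delta_0$, $Y=\delta_0$ and
$u=\delta_{(0,0)}$. Let $D$ be the indicator of $\{(i,i):1\le i\le a\}$, and
take $z$ from Lemma \ref{read}. Rules (a)--(d) clearly hold. The only point with
$D=X=1$ is $(a,a)$, and $a+2=b$, so (e) holds too. Finally, $\tau(v)=1$.

Conversely, let $v$ be as in the statement, and let $S_X$ and $S_Y$ be the
supports of $X$ and $Y$. By (c),
$$
0\ne\tau(v)=\Bigl(\sum_{x\in S_X}\lambda^x\Bigr)\Bigl(\sum_{y\in S_Y}\mu^y\Bigr).
$$
So both supports are nonempty. Moreover, if $S_Y+s=S_Y$, then multiplication by
$\mu^s$ fixes the second factor, and so $b$ divides $s$.

Take $x\in S_X$, and let $t$ be the least positive integer with $x+t\in S_X$, so
that $t\le a$. Let $y\in S_Y$. Then $u(x,y)=1$, and (d) gives $D(x+i,y+i)=1$ for
$i=1,\ldots,t$ in turn. Rule (e) at $(x+t,y+t)$ shows that $y+t+2\in S_Y$. As
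$y$ was arbitrary, $S_Y+(t+2)=S_Y$. Hence $b$ divides $t+2$, which forces $t=a$.
Therefore $X=\delta_x$, and $\II$ is $2$-colorable by Lemma \ref{read}.
\end{proof}

We can now prove our first theorem.

\begin{thm.two}\twothm\end{thm.two}

\begin{proof}
Take $L$, $\Phi$ and $\varphi$ from Proposition \ref{gadget} for the set $\AAA$
above. Write the elements of the wreath product $L\wr C$ as pairs $(h,c)$ with
$h:C\to L$ and $c\in C$, multiplied by
$$
(h,c)(h',c')=\bigl(h\cdot h'(\,\cdot+c),\;c+c'\bigr).
$$
Since $V$ is an invariant subspace,
$$
G=\{(h,c):\varphi\circ h\in V\}
$$
is a subgroup. Its derived length exceeds that of $L$ by at most one. We let $G$
act on the disjoint union of $\Omega_1=F$ and $\Omega_2=C\times\Phi$ by
\begin{align*}
s^{(h,c)}&=\theta(c)\bigl(s+\tau(\varphi\circ h)\bigr)&&(s\in F),\\
(c_0,y)^{(h,c)}&=\bigl(c_0+c,\;y^{h(c_0)}\bigr)&&(c_0\in C,\ y\in\Phi).
\end{align*}
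The first formula defines an action by \eqref{equiv}, and this action is
transitive because $\tau$ is onto. The second action is transitive because $G$
contains $C$ and $(\ker\varphi)^C$. So there are exactly two orbits.

Let $(h,c)\in G$ and $v=\varphi\circ h$. If $c\ne0$, then $\theta(c)\ne1$, and
the affine map induced on $\Omega_1$ has a fixed point. If $c=0$, then $(h,c)$
is a derangement if and only if $\tau(v)\ne0$ and no $h(c_0)$ fixes a point of
$\Phi$. For a given $v\in V$, the values $h(c_0)\in\varphi^{-1}(v(c_0))$ can be
chosen independently of each other. By Proposition \ref{gadget}(ii), they can
all be chosen without fixed points exactly when $v(C)\subseteq\AAA$. Lemma
\ref{marker} now shows that $G$ has a derangement if and only if $\II$ is
$2$-colorable.

The degree is $4^d+(4^d-1)|\Phi|=O(r^2m^2)$. The group $G$ is generated by $C$,
by the copies of $\ker\varphi$ at the points of $C$, and by one lift of each
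member of a spanning set of $V$. For the spanning set we take the views of the
configurations that have a single nonzero value. The permutations induced by
these generators can be written down in polynomial time.
\end{proof}

Corollary \ref{cover} follows by taking for $H$ and $K$ the stabilizers of a
point of $\Omega_1$ and a point of $\Omega_2$.

\section{Coverings of $p$-groups}\label{coverings}

The orbit $\Omega_1$ above gave a fixed point to every element with a nontrivial
image in $C$. It did so through a Frobenius group, which is not available inside
a $p$-group. This section provides a substitute. Put
$$
\kappa(p)=p+2\quad\text{for odd }p,\qquad\kappa(2)=8.
$$

\begin{proposition}[Confined derangements]\label{engine}
For every $w\ge1$ there is a $p$-group $E$ of order at most $p^{6w+4}$, a normal
subgroup $K$ of $E$, and an action of $E$ with exactly $\kappa(p)$ orbits, such
that
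\begin{itemize}
\item[(i)] every element outside $K$ has a fixed point;
\item[(ii)] some element of $K$ has no fixed point;
\item[(iii)] $E/K$ has an elementary abelian subgroup $A$ of rank $w$.
\end{itemize}
For fixed $p$, all these objects can be constructed in time polynomial in $|E|$.
\end{proposition}

The group comes from the units of a division algebra over a local field, which
are covered by the conjugates of finitely many tori. This covering is known, see
Barnea, Camina, Ershov and Lewis \cite{bcel}, and compare \cite{cs}. We need
extra control over the last coefficient, so we give a direct proof.

Let $\ell=2$ if $p$ is odd and $\ell=3$ if $p=2$, and let $q=p^\ell$. Choose
$t\in\{2w,2w+1\}$ not divisible by $\ell$. Let $R$ be the ring of the
expressions $\sum_{i=0}^ta_i\pi^i$ with $a_i\in\FF_q$, subject to
$$
\pi a=a^p\pi\quad(a\in\FF_q),\qquad\pi^{t+1}=0.
$$
The subring $\FF_p[\pi^\ell]$ is central in $R$. Put $S_i=1+\pi^iR$ for $i\ge1$,
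and
$$
S=S_1,\qquad Z=S\cap\FF_p[\pi^\ell].
$$
Then $S$ is a group of order $q^t$, and both $Z$ and $S_t$ are central in $S$.

Let $\mathcal B$ be a set of representatives for $\FF_q^\times/\FF_p^\times$,
and fix a nonzero $c_0\in\FF_q$ whose trace to $\FF_p$ is zero. Since
$\ell\ne p$, we have $c_0\notin\FF_p$. Define
\begin{align*}
T_0&=S\cap\FF_q[\pi^\ell],&\zeta_0&=1+\pi^t,\\
T_b&=S\cap\FF_p[b\pi],&\zeta_b&=1+c_0(b\pi)^t\qquad(b\in\mathcal B).
\end{align*}
There are $1+(q-1)/(p-1)=\kappa(p)$ pairs here. In each of them $T_b$ is a
subgroup of $S$, and $\zeta_b$ is a central element of order $p$ that does not
lie in $T_b$. Note also that $\FF_p[b\pi]$ contains $\FF_p[\pi^\ell]$, because
$(b\pi)^\ell$ is $\pi^\ell$ times the norm of $b$.

\begin{lemma}\label{conj}
For every $x\in S\setminus ZS_t$ there is $b\in\mathcal B\cup\{0\}$ such that,
for each $s\in\Z/p$, some $S$-conjugate of $x$ lies in $T_b\zeta_b^s$.
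\end{lemma}

\begin{proof}
Let $a\pi^\nu$ be the first term of $x$ that is not in $\FF_p[\pi^\ell]$, and let
$x_0$ be the sum of the earlier terms. Then $x_0$ is central, and $1\le\nu<t$
because $x\notin ZS_t$.

Any element $\varpi=b\pi$ with $b\in\FF_q^\times$ satisfies the same relations as
$\pi$, so we may expand in its powers:
$$
x=x_0+a'\varpi^\nu+\text{higher terms}.
$$
For $y=1+c\varpi^i$ with $i\ge1$ we have $y^{-1}xy=x+y^{-1}(xy-yx)$. Hence
conjugation by $y$ leaves the coefficients of degree less than $\nu+i$
unchanged, and it adds
\begin{equation}\label{change}
a'c^{\,p^\nu}-c\,(a')^{p^i}
\end{equation}
to the coefficient of $\varpi^{\nu+i}$. We use this to adjust the coefficients
of degrees $\nu+1,\ldots,t$, in this order.

Suppose first that $\ell$ divides $\nu$. Then $a\notin\FF_p$. We take
$\varpi=\pi$, and \eqref{change} becomes $c(a-a^{p^i})$. If $\ell$ does not
divide $i$, then $a^{p^i}\ne a$, as $\ell$ is prime. So every coefficient whose
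degree exceeds $\nu$ and is prime to $\ell$ can be given any value. We make these
coefficients zero below degree $t$, and equal to $s$ in degree $t$. The result
is $x_1+s\pi^t=x_1\zeta_0^s$ with $x_1\in T_0$.

Now suppose that $\ell$ does not divide $\nu$. We have
$(b\pi)^\nu=b^{(p^\nu-1)/(p-1)}\pi^\nu$, and the exponent of $b$ is prime to
$(p^\ell-1)/(p-1)=|\FF_q^\times/\FF_p^\times|$. So we can choose
$b\in\mathcal B$ for which $a'\in\FF_p^\times$. Then \eqref{change} becomes
$a'(c^{p^\nu}-c)$. The map $c\mapsto c^{p^\nu}$ generates the Galois group of
$\FF_q$ over $\FF_p$, so this expression runs through all elements of trace
zero. These form a complement to $\FF_p$ in $\FF_q$. We can therefore move the
coefficients below degree $t$ into $\FF_p$, and the coefficient of degree $t$
into $\FF_p+sc_0$. The result is $x_1+sc_0\varpi^t=x_1\zeta_b^s$ with
$x_1\in T_b$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{engine}]
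Let $E=S\times\Z/p$ and $K=ZS_t\times\Z/p$. Then $|E|=pq^t\le p^{6w+4}$. For
$b\in\mathcal B\cup\{0\}$ consider the subgroup
$$
H_b=\{(x\zeta_b^s,\,s):x\in T_b,\ s\in\Z/p\},
$$
and let $E$ act on the disjoint union of the $\kappa(p)$ coset spaces.

By Lemma \ref{conj}, every element outside $K$ is conjugate into some $H_b$,
which is (i). The element $(x,s)\in K$ with $x=1$ and $s=1$ is central. It lies
in no $H_b$, because $\zeta_b\notin T_b$. This gives (ii).

For (iii), let $i=t-w$. Since $2i\ge t$, the group $S_i/S_t$ is elementary
abelian, of rank $\ell w$. In an element of $ZS_t$, all coefficients of degree
less than $t$ lie in $\FF_p$. So $(S_i\cap ZS_t)/S_t$ has rank at most $w$, and
the image of $S_i$ in $S/ZS_t\cong E/K$ has rank at least $(\ell-1)w\ge w$.

Everything here can be computed by listing the elements of $E$.
\end{proof}

\section{$p$-groups with few orbits}\label{pgroups}

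Proposition \ref{gadget} mixes two primes, so it is not available in this
setting. We use instead a local rule that excludes a small number of subspaces,
and spend one orbit on each subspace.

Fix an instance $\II$, let $j\ge1$ be the least integer with $p^j\ge\max(r,m)$,
and put $U=\FF_p^j\times\FF_p^j$. We place $\II$ in $U$ by taking distinct
$\alpha_i$ in the first factor and distinct $\beta_l$ in the second. Note that
$m<|U|$.

In this section a {\bf configuration} consists of a scalar $\omega\in\FF_p$ and
four functions $X,Y,W,z:U\to\FF_p$, subject to
\begin{equation}\label{sums}
\sum_{x\in U}X(x)=\sum_{y\in U}Y(y)=\omega.
\end{equation}
Put $\Delta(x,y)=W(x+y)-Y(y)$. The {\bf view} of the configuration is the
function $U\times U\to\FF_p^9$ whose value at $(x,y)$ is
$$
\bigl(\omega,\ X(x),\ \Delta(x,y),\ z(x),\ f(x),\ g(x),\ z_1(x),\ z_2(x),\
z_3(x)\bigr).
$$
The views form a linear space $V_0$ that is invariant under translation by
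$U\times U$.

We name the coordinates of $\FF_p^9$ after the entries of the view. A
{\bf test} is one of the following linear maps on $\FF_p^9$, where $\lambda$
ranges over $\FF_p$:
\begin{itemize}
\item[(T1)] $\omega$;
\item[(T2)] $X-\lambda\omega$, for $\lambda\ne0,1$;
\item[(T3)] $(X-\omega,\ \Delta-\lambda\omega)$, for $\lambda\ne0$;
\item[(T4)] $(f,\ z-\lambda\omega)$, for $\lambda\ne0$;
\item[(T5)] $(g-\omega,\ z_1-z_2,\ z_2-z_3)$.
\end{itemize}
There are $1+(p-2)+2(p-1)+1=3p-2$ tests. For a test $\Lambda$, let $M_\Lambda$
denote its target space, which is $\FF_p$, $\FF_p^2$ or $\FF_p^3$. A function
with values in $\FF_p^9$ {\bf passes} if none of its values lies in the kernel
of a test.

\begin{lemma}\label{pass}
Some view in $V_0$ passes if and only if $\II$ is $p$-colorable.
\end{lemma}

\begin{proof}
By (T1), a view that passes has $\omega\ne0$, and we may scale it so that
$\omega=1$. For a view with $\omega=1$, passing (T2) means that $X$ takes values
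in $\{0,1\}$. Passing (T3) means that
\begin{equation}\label{shift}
X(x)=1\quad\text{implies}\quad W(x+y)=Y(y)\ \text{ for all }y.
\end{equation}
Passing (T4) and (T5) means that rules (a) and (b) hold everywhere.

If $\II$ is $p$-colorable, take $\omega=1$ and $X=Y=W=\delta_0$, with $z$ from
Lemma \ref{read}. This view passes.

Conversely, consider a view with $\omega=1$ that passes. By \eqref{sums} the
support of $X$ is nonempty. If it contains two points $x\ne x'$, then
\eqref{shift} gives
$$
Y(y)=W(x+y)=Y(y+x-x')\qquad\text{for all }y.
$$
So $Y$ is constant on the cosets of a subgroup of order $p$, and its values add
up to $0$. This contradicts \eqref{sums}. Hence $X$ is the indicator of a single
point, and Lemma \ref{read} applies.
\end{proof}

The next lemma ensures that each test costs only one orbit.

\begin{lemma}\label{onto}
For every test $\Lambda$, the map $v\mapsto\Lambda(v(0,0))$ from $V_0$ to
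$M_\Lambda$ is onto.
\end{lemma}

\begin{proof}
We have to show that the components of this map are linearly independent. The
functions $X$, $W$ and $z$ can be chosen freely and independently, with
$\omega=\sum_xX(x)$, since a suitable $Y$ always exists.

The forms $\omega$, $f(0)$, $g(0)-\omega$ and $X(0)-\lambda\omega$ for
$\lambda\ne0$ involve only $X$, and they are nonzero. For $g(0)-\omega$ this uses
$m<|U|$. This settles (T1) and (T2), and shows that the first component of each
of the other tests is a nonzero form in $X$.

The second component of (T3) involves $W(0)$, and that of (T4) involves $z(0)$,
so these two tests are settled as well. For (T5), recall that the points
$\alpha_i-\beta_l$ are distinct and that the first triple has distinct entries.
So for each $k\in\{1,2,3\}$ the value $z(\alpha_{e_{1k}}-\beta_1)$ occurs in
$z_k(0)$ and in neither of the other two. Hence $z_1(0),z_2(0),z_3(0)$ are
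independent forms in $z$, and the claim follows.
\end{proof}

\begin{thm.pgr}\pgrthm\end{thm.pgr}

\begin{proof}
Apply Proposition \ref{engine} with $w=4j$, and let $\Omega_0$ be the set on
which $E$ acts. Put $P=E/K$, write $\bar e$ for the image of $e\in E$ in $P$, and
identify the subgroup $A\subseteq P$ with $U\times U$.

Let $V$ be the space of functions $v:P\to\FF_p^9$ such that, for every $x\in P$,
the function $a\mapsto v(ax)$ on $A$ lies in $V_0$. Since $V_0$ is
translation-invariant, $V$ is a direct sum of copies of $V_0$, one for each coset
$Ax$. In particular, some member of $V$ passes if and only if some member of
$V_0$ does. The space $V$ is invariant under right translation by $P$, so we can
form the $p$-group $G=V\rtimes E$ with multiplication
$$
(v,e)(v',e')=\bigl(v+v'(\,\cdot\,\bar e),\;ee'\bigr).
$$

Let $G$ act on $\Omega_0$ through $E$. For each test $\Lambda$, let it also act
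on $\Omega_\Lambda=P\times M_\Lambda$ by
$$
(x,y)^{(v,e)}=\bigl(x\bar e,\;y+\Lambda(v(x))\bigr).
$$
The group $E$ is transitive on $P$, so by Lemma \ref{onto} each $\Omega_\Lambda$
is a single orbit. On the disjoint union of all these sets, $G$ has
$\kappa(p)+3p-2$ orbits. This number is $4p$ for odd $p$, and $12$ for $p=2$.

Suppose that $(v,e)$ is a derangement. Then $e\in K$ by Proposition
\ref{engine}(i), so $\bar e=1$. The absence of fixed points on the sets
$\Omega_\Lambda$ now says exactly that $v$ passes. Conversely, if $v$ passes and
$e\in K$ is the element of Proposition \ref{engine}(ii), then $(v,e)$ is a
derangement. By Lemma \ref{pass}, $G$ has a derangement if and only if $\II$ is
$p$-colorable.

Finally, $|E|\le p^{24j+4}$ and $p^j\le p\max(r,m)$. So for fixed $p$ the degree
is polynomial in the size of $\II$. The group $G$ is generated by the elements of
$E$ and a basis of $V$, and the permutations they induce can be computed in
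polynomial time.
\end{proof}

Two natural questions remain. The first concerns the gap between the trivial
range and Theorem \ref{pgr}.

\begin{question}
What is the least $k$ for which \Der\ is NP-complete for $p$-groups with $k$
orbits? Is the problem solvable in polynomial time for $p+1$ orbits?
\end{question}

The derived length in Theorem \ref{two} is bounded, and it cannot be lowered to
$1$ unless $\mathrm{P}=\mathrm{NP}$.

\begin{question}
Is \Der\ NP-complete for metabelian groups with two orbits?
\end{question}

\end{document}
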